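\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheoremstyle{it}{4mm}{4mm}{\itshape}{}{\scshape}{.}{.7em}{}
\newtheoremstyle{up}{4mm}{4mm}{}{}{\scshape}{:}{.7em}{}
\theoremstyle{it}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{up}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\dn}{\partial_{\bf n}}
\newcommand{\cs}{\mathcal S}
\newcommand{\ce}{\mathcal E}
\newcommand{\ci}{\mathcal I}
\newcommand{\ct}{\mathcal T}
\newcommand{\uad}{\mathcal U_{\rm ad}}
\newcommand{\iO}{\int_\Omega}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\sc Step #1:}\ \ }

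\begin{document}

\begin{center}
{\LARGE\bf Directional differentiability and its failure\\[1mm]
in the control of Cahn--Hilliard systems\\[2mm]
with double obstacle potential}

\vspace{6mm}
{\small Key words: Cahn--Hilliard equation, double obstacle potential, evolution variational inequalities, directional differentiability, first-order necessary optimality conditions.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
The solution operators of the elliptic and parabolic obstacle problems are directionally differentiable, and so are those of time-discrete Cahn--Hilliard systems with double obstacle potential. We show that this is false for the Cahn--Hilliard equation itself. In every smooth domain of dimension at most three, there is a dense set of controls at which the difference quotients of the control-to-state operator do not converge, even in the sense of distributions. This also happens for smooth data, with only one obstacle active, and at optimal controls. For the viscous equation we prove a positive result that requires no regularity of the free boundary. The operator is Hadamard directionally differentiable at a bounded control, unless there is an instant at which both pure phases have positive volume and a strict complementarity condition from the past fails. One such instant can destroy differentiability. We also discuss the consequences for first-order optimality conditions.
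\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^d$, $1\le d\le3$, be a bounded and connected open set with smooth boundary and outward normal ${\bf n}$. For a fixed $T>0$, put $Q:=\Omega\times(0,T)$ and $\Sigma:=\partial\Omega\times(0,T)$. We consider the following control problem.

\medskip
$({\bf P})$\quad Minimize
\begin{equation}\label{cost}
J(u)=\frac12\int_Q|\rho-\rho_Q|^2+\frac\nu2\int_Q|u-u_Q|^2
\end{equation}
over $u\in\uad$, where $\rho$ is determined by the state system
\begin{align}
\pt\rho-\Delta\mu=0\quad&\mbox{in }Q,\label{ss1}\\
\eps\,\pt\rho-\Delta\rho+\xi+F'(\rho)=\mu+u\quad&\mbox{in }Q,\label{ss2}\\
\xi\in\partial I_{[0,1]}(\rho)\quad&\mbox{in }Q,\label{ss3}\\
\dn\rho=\dn\mu=0\ \mbox{ on }\Sigma,\qquad\rho(0)=\rho_0\quad&\mbox{in }\Omega.\label{ss4}
\end{align}
Here $\nu>0$, $\rho_Q,u_Q\in L^2(Q)$, and $\uad\subset L^2(Q)$ is convex.

For $\eps=0$, \eqref{ss1}--\eqref{ss4} is the Cahn--Hilliard equation with double obstacle potential analyzed by Blowey and Elliott \cite{BE}. For $\eps>0$ it is the viscous version. The unknowns are the order parameter $\rho$, the chemical potential $\mu$, and the reaction $\xi$ of the constraint. Inclusion \eqref{ss3} says that $0\le\rho\le1$, that $\xi\le0$ where $\rho<1$, and that $\xi\ge0$ where $\rho>0$. The sets $\{\rho=0\}$ and $\{\rho=1\}$ are the pure phases.

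Because of \eqref{ss3}, the control-to-state operator $\cs:u\mapsto\rho$ is not smooth. Optimality conditions for such systems have therefore been derived by regularization. Hinterm\"uller and Wegner \cite{HW} used the Moreau--Yosida approximation, while Colli, Gilardi, Sprekels and their coauthors developed the `deep quench' approximation by logarithmic potentials \cite{CFGS,CGS,CGSS}. Our starting point is \cite{CGS}, which treats a nonlocal system of Cahn--Hilliard type and makes the cost of regularization explicit: the limiting multipliers are not known to be unique, and it remains unproved that the multiplier of the obstacle lives on the pure phases.

For elliptic obstacle problems, this loss is avoided by means of the directional differentiability of the solution operator, due to Mignot \cite{Mi} and Haraux \cite{Ha}; see \cite{MP}. Hinterm\"uller and Keil \cite{HK} carried out this program for a \emph{time-discrete} Cahn--Hilliard--Navier--Stokes system. In continuous time, directional differentiability was proved in \cite{JKRS} for constraints on the boundary, by Christof \cite{Ch} for the parabolic obstacle problem, and recently by Blomeyer and Christof \cite{BlC} for the heat equation with two obstacles. The last two results rest on comparison and truncation arguments for scalar second-order equations. To our knowledge, the question has remained open for \eqref{ss1}--\eqref{ss4}, with or without viscosity. We prove the following.

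\medskip
(i) If $\eps=0$, then $\cs$ is \emph{not} directionally differentiable. The difference quotients fail to converge in the sense of distributions at a set of controls that is dense in $L^2(Q)$ (Theorem~\ref{dense}). There are $C^\infty$ examples in which the upper obstacle is never reached. The cost $J$ may have no directional derivative at its unique global minimizer (Corollary~\ref{cor}).

\medskip
(ii) If $\eps>0$, then $\cs$ is Hadamard directionally differentiable at every bounded control that satisfies a condition involving only the volumes of certain contact sets (Theorem~\ref{pos}). The condition always holds if only one obstacle is reached. It also holds if $\xi\ne0$ a.e.\ in the pure phases and their volume is continuous in time.

\medskip
(iii) If this condition is violated at a single instant, then the conclusion in (ii) may fail (Theorem~\ref{sharp}).

\medskip
The idea behind (i) is as follows. A force that presses a pure phase against its obstacle does not move the state, but it does move a perturbation of comparable size. We construct forces that drive a thin spherical shell of mass into a ball. Some mass is lost on the way, and the fourth-order term allows us to vary the fraction that arrives. We then apply infinitely many such forces, with rapidly decreasing amplitudes and two alternating fractions.

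Producing non-differentiability by events that accumulate at one instant goes back to Brokate and Christof \cite{BrC}. They showed that the finite-dimensional stop operator is not directionally differentiable if its polyhedron has an obtuse angle. Our proof of (iii) transfers their mechanism to the two obstacles. The mechanism in (i) is different and needs only one obstacle.

For (ii), we rewrite the viscous system as a heat equation in which $\xi$ acts through $1-R$, with a Markov operator $R$. This is an infinite-dimensional analogue of the reflection of Harrison and Reiman \cite{HR}, whose directional derivatives on an orthant were found in \cite{MR}. We compare two accumulation points of the difference quotients by a local form of the convexity argument of \cite{Ch}. The two obstacles call for opposite orderings of the step sizes, and we obtain both by interlacing the two sequences.

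Section~2 collects the assumptions and the basic facts on the state system. Section~3 is devoted to (i), and Section~4 to (ii) and (iii). In Section~5 we return to $({\bf P})$.

We use the spaces
$$H:=L^2(\Omega),\quad V:=H^1(\Omega),\quad W:=\{v\in H^2(\Omega):\dn v=0\}\subset C^{1/2}(\overline\Omega),$$
and write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Further, $Q_t:=\Omega\times(0,t)$, $B_r:=\{|x|<r\}$, $v^\pm:=\max\{\pm v,0\}$, and $|E|$ is the Lebesgue measure of $E$. If $v\in V'$ has zero mean, then $Nv\in V$ is the solution with zero mean to the Neumann problem $-\Delta Nv=v$. For elements with zero mean we put
$$(v,w)_*:=\iO\nabla Nv\cdot\nabla Nw+\eps\iO vw,\qquad\|v\|_*^2:=(v,v)_*,$$
where the second integral is omitted if $\eps=0$. Then
\begin{equation}\label{interp}
\|v\|_H^2\le\|v\|_*\|\nabla v\|_H\quad\mbox{for all $v\in V$ with zero mean.}
\end{equation}
We write $f\simeq g$ if $f-g$ is a function of $t$ alone. We often use the fact that the weak derivatives of a Sobolev function vanish a.e.\ on each of its level sets.

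\section{Assumptions and results for the state system}

The following assumptions are in force throughout.

\medskip
{\bf (A1)}\quad $\eps\ge0$ and $F\in C^2[0,1]$.

\smallskip
{\bf (A2)}\quad $\rho_0\in W$, $0\le\rho_0\le1$, and the mean value $m$ of $\rho_0$ lies in $(0,1)$.

\medskip
By \eqref{ss1}, $\mu\simeq-N\pt\rho$. We eliminate $\mu$ and put
$$\ce(\rho):=(\eps+N)\pt\rho-\Delta\rho+F'(\rho).$$
Let $\ci\subset(0,T)$ be an interval. A \emph{solution on $\ci$ with control} $u\in L^2(\ci;H)$ is a pair $(\rho,\xi)$ such that $\rho\in H^1(\ci;V')\cap L^2(\ci;W)$, both $\eps\pt\rho$ and $\xi$ belong to $L^2(\ci;H)$, $\rho(t)$ has mean $m$, and
\begin{equation}\label{sol}
\ce(\rho)+\xi=u+c(t),\qquad\xi\in\partial I_{[0,1]}(\rho)\quad\mbox{a.e.},
\end{equation}
with some $c\in L^2(\ci)$. Thus every sufficiently regular pair that has the right mean and satisfies the inclusion is a solution for \emph{some} control.

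Testing \eqref{sol} by $\rho-m$ and using $\xi(\rho-m)\ge\min\{m,1-m\}|\xi|$, we obtain a bound for $\|\xi\|_1$ and hence for $c$. Since $\xi\,\Delta\rho=0$ a.e., it follows that
\begin{equation}\label{ell}
\|\rho\|_W+\|\xi\|_H+|c|\le C\bigl(1+\|u\|_H+\|(\eps+N)\pt\rho\|_H\bigr)\quad\mbox{a.e.\ in }\ci.
\end{equation}

The next result is well known; see \cite{BE,KNP}. It follows from \cite[Thm.~3.6, Prop.~3.12]{Br} and the $H^2$ regularity for the elliptic obstacle problem. Indeed, \eqref{sol} is a forced gradient flow with respect to $(\cdot,\cdot)_*$, and by \eqref{interp} its energy becomes convex when a multiple of $\|\rho-m\|_*^2$ is added.

\begin{theorem}\label{ex}
Let $u\in L^2(Q)$, and let $u\in L^2(0,T;V)$ if $\eps=0$. Then there is a unique solution on $(0,T)$ with control $u$ and $\rho(0)=\rho_0$.
\end{theorem}

We put $Y:=V$ if $\eps=0$, and $Y:=H$ if $\eps>0$.

\begin{lemma}\label{stab}
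Let $(\rho_j,\xi_j)$, $j=1,2$, be solutions on $\ci=(t_1,t_2)$ with controls $u_j$, and let $u_1-u_2\simeq f+g$. Then $z:=\rho_1-\rho_2$ satisfies
\begin{equation}\label{lip}
\max_{[t_1,t_2]}\|z\|_*+\|z\|_{L^2(\ci;V)}\le K\bigl(\|z(t_1)\|_*+\|f\|_{L^2(\ci;V')}+\|g\|_{L^1(\ci;Y)}\bigr),
\end{equation}
where $K$ depends only on $\Omega$, $T$, $\eps$, and $F$.
\end{lemma}

\begin{proof}
Testing the difference of the equations by $z$, which has zero mean, gives
\begin{equation}\label{energy}
\frac12\frac d{dt}\|z\|_*^2+\|\nabla z\|_H^2+\iO(\xi_1-\xi_2)z\le C\|z\|_H^2+\|f\|_{V'}\|z\|_V+C\|g\|_Y\|z\|_*.
\end{equation}
The integral is nonnegative. The assertion follows from \eqref{interp} and the inequalities of Poincar\'e, Young, and Gronwall.
\end{proof}

Hence the map $u\mapsto\rho$ of Theorem~\ref{ex} extends uniquely to a Lipschitz continuous operator
$$\cs:L^2(Q)\to C^0([0,T];V')\cap L^2(0,T;V).$$
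By approximation, \eqref{lip} remains valid if one or both of the $\rho_j$ are replaced by $\cs(u_j)$ with $u_j\in L^2(Q)$. For $\bar u,h\in L^2(Q)$, the difference quotients
\begin{equation}\label{dq}
z^\tau:=\frac{\cs(\bar u+\tau h)-\cs(\bar u)}\tau,\qquad\tau>0,
\end{equation}
are bounded in $L^2(0,T;V)$. They depend Lipschitz continuously on $h$, uniformly in $\tau$.

We call $\bar u$ a \emph{singular control} if there are $h,\Psi\in C_c^\infty(Q)$ such that
\begin{equation}\label{osc}
\liminf_{\tau\searrow0}\int_Q\Psi z^\tau<\limsup_{\tau\searrow0}\int_Q\Psi z^\tau .
\end{equation}
By density, it suffices to find $h,\Psi\in L^2(Q)$ with this property.

\section{Failure of differentiability without viscosity}

In this section, $\eps=0$. We first construct the travelling shell, assuming for the moment that $\overline B_4\subset\Omega$.

For $\frac12\le X<4$, define $\varsigma_X\in V'$ by $\langle\varsigma_X,v\rangle:=\int_{|y|=1}v(Xy)\,dy$. For $d=1$ this means $v(X)+v(-X)$. All these measures have the same mass $c_d>0$. Put
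$$G(r):=\int_r^3s^{1-d}\,ds .$$
If $X<X'$, then $\nabla N(\varsigma_X-\varsigma_{X'})$ equals $-x/|x|^d$ for $X<|x|<X'$ and vanishes elsewhere. Therefore
\begin{equation}\label{spheres}
\|\varsigma_X-\varsigma_{X'}\|_*^2=c_d\,|G(X)-G(X')|\le C\,|X-X'|.
\end{equation}

Let $\phi(s):=30s^2(1-s)^2$ on $[0,1]$ and $\phi:=0$ elsewhere, and let $\Phi(s):=\int_{-\infty}^s\phi$. Then $\phi\in C^{1,1}(\mathbb R)$ and $\Phi(1)=1$. Since $\phi''(0+)>0$ and $\Phi>0$ on $(0,1]$, we can fix $\beta>0$ and $\kappa_0\in(0,\frac13)$ such that
\begin{equation}\label{profile}
\Phi+\beta\phi''\ge3\kappa_0\quad\mbox{on }(0,1).
\end{equation}
For $\kappa\in\{\kappa_0,2\kappa_0\}$, $0<\ell<\frac12$, and $0\le t\le\beta\ell^3$, we define
\begin{align*}
X(t)&:=2-\frac t{\beta\ell^3},&
b(x,t)&:=\frac{|x|^{1-d}}\ell\,\phi\Bigl(\frac{|x|-X(t)}\ell\Bigr),\\
M(t)&:=\Bigl(\frac{G(2)}{G(X(t))}\Bigr)^{1-\kappa},&
U(x,t)&:=M(t)\int_{\min\{|x|,3\}}^3r^{1-d}\,\Phi\Bigl(\frac{r-X(t)}\ell\Bigr)dr .
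\end{align*}
Thus $Mb$ is a shell of width $\ell$ that moves from radius $2$ to radius $1$. Meanwhile, $M$ decreases from $1$ to
$$m_\kappa:=\bigl(G(2)/G(1)\bigr)^{1-\kappa}.$$
This number is independent of $\ell$, and $m_{\kappa_0}<m_{2\kappa_0}$. We have $b=\int_0^1\phi(s)\varsigma_{X+\ell s}\,ds$, and $-\Delta U=M(b-\varsigma_3)$ in $V'$. Hence
\begin{equation}\label{shell}
N\bigl(M(b-\varsigma_3)\bigr)\simeq U,\qquad\|b-\varsigma_X\|_*\le C\ell^{1/2},\qquad\|b\|_H\le C\ell^{-1/2}.
\end{equation}

\begin{lemma}\label{sign}
If $\ell$ is small enough, then the bounded function $\zeta:=\pt U-M\Delta b$ satisfies, almost everywhere,
$$\zeta>0\ \mbox{ if }|x|<X(t),\qquad\zeta<0\ \mbox{ if }X(t)<|x|<3,\qquad\zeta=0\ \mbox{ if }|x|>3 .$$
\end{lemma}

\begin{proof}
For $|x|>3$, both $U$ and $b$ vanish. Next, observe that
$$\beta\ell^3M'=-(1-\kappa)\,M\,X^{1-d}/G(X)<0 .$$
For $X+\ell<|x|<3$ we have $b=0$ and $U=MG(|x|)$, so that $\zeta<0$.

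Now let $|x|<X+\ell$ and $s:=(|x|-X)/\ell$. Uniformly in $x$ and $t$,
\begin{gather*}
U/M=G(X)+O(\ell),\qquad\ell^3\Delta b=X^{1-d}\phi''(s)+O(\ell),\\
\beta\ell^3\,\pt(U/M)=\int_{|x|}^3\frac{r^{1-d}}\ell\,\phi\Bigl(\frac{r-X}\ell\Bigr)dr=X^{1-d}\bigl(1-\Phi(s)\bigr)+O(\ell).
\end{gather*}
Consequently,
$$\beta\ell^3\zeta=MX^{1-d}\bigl(\kappa-\Phi(s)-\beta\phi''(s)+O(\ell)\bigr).$$
For $s<0$ the bracket equals $\kappa+O(\ell)$. For $0<s<1$ it is at most $-\kappa_0+O(\ell)$, by \eqref{profile}.
\end{proof}

The term $\beta\phi''$ comes from the fourth-order part of the equation. Without it, $\zeta$ would be positive on a part of the shell for every $\kappa>0$.

\begin{proposition}\label{local}
Let $(\rho_*,\xi_*)$ be a solution on $(0,T)$ with control $u_*$ and initial value $\rho_0$. Suppose that there are a ball $x_0+\overline B_{4r}\subset\Omega$ and an open interval $\ci\subset(0,T)$ such that, on $(x_0+B_{4r})\times\ci$, the function $\rho_*$ is continuous and
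$$\xi_*=0,\qquad\rho_*=0\ \mbox{ if }|x-x_0|\le3r,\qquad0<\rho_*<1\ \mbox{ if }|x-x_0|>3r.$$
Then, for every $\eta>0$, there is some $\Lambda\in C_c^\infty(Q)$ with $0\le\Lambda\le\eta$ such that $\bar u:=u_*-\Lambda$ is a singular control and $\cs(\bar u)=\rho_*$. In \eqref{osc} one can take $\Psi\ge0$ with $\Psi\rho_*=0$.
\end{proposition}

\begin{proof}
The change of variables $(x,t)\mapsto((x-x_0)/r,\,t/r^4)$ preserves the form of \eqref{sol} if $F$, $\xi$, and $u$ are multiplied by $r^2$. We may thus assume that $x_0=0$ and $r=1$. Let $\gamma\in(0,1)$ be a parameter that is fixed at the end. The constants $C$ below are independent of $\gamma$ and $n$.

\step1 We construct $h$ and $\Lambda$. Averaging the measures $\varsigma_X$ over short intervals and using \eqref{spheres}, we find nonnegative functions
$$a_0\in C_c^\infty(B_3),\qquad a_1\in C_c^\infty(B_1),\qquad e\in C_c^\infty(B_4\setminus\overline B_3),$$
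each with integral $c_d$, such that
\begin{equation}\label{appr}
\|a_0-\varsigma_2\|_*+\|a_1-\varsigma_1\|_*+\|e-\varsigma_3\|_*\le\gamma .
\end{equation}
Put $y_0:=a_0-e$ and $y_1:=a_1-e$. Choose $t_0$ and $\delta>0$ such that
\begin{equation}\label{delta}
[t_0-\delta,t_0+2\delta]\subset\ci,\qquad\delta^{1/2}\bigl(\|a_0\|_W+\|a_1\|_W+\|e\|_W\bigr)\le\gamma .
\end{equation}
Let $\theta$ be smooth and nondecreasing, with $\theta=0$ for $t\le t_0-\delta$ and $\theta=1$ for $t\ge t_0$. We set $h:=\theta'\,Ny_0$.

For $n\ge1$, let $\kappa_n:=\kappa_0$ if $n$ is odd and $\kappa_n:=2\kappa_0$ if $n$ is even. Choose $\ell_n\le\gamma^2$ so small that Lemma~\ref{sign} applies and $\beta\ell_n^3<2^{-n}\delta$. The intervals
$$\ci_n:=(s_n,s_n'),\qquad s_n:=t_0+2^{-n}\delta,\quad s_n':=s_n+\beta\ell_n^3,$$
are disjoint, lie in $(t_0,t_0+\delta)$, and decrease to $t_0$. Let $M_n,b_n,\zeta_n$ be the functions constructed above for $(\kappa_n,\ell_n)$, shifted to $\ci_n$, and put $Z_n:=M_n(b_n-e)$. By \eqref{shell} and \eqref{appr},
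\begin{equation}\label{ends}
\|Z_n(s_n)-y_0\|_*+\|Z_n(s_n')-m_{\kappa_n}y_1\|_*\le C\gamma .
\end{equation}
By Lemma~\ref{sign}, $\zeta_n^-$ vanishes unless $1<|x|<3$. We can therefore choose
$$0\le\Lambda_n\in C_c^\infty\bigl((B_3\setminus\overline B_1)\times\ci_n\bigr)\quad\mbox{with}\quad\|\Lambda_n-\zeta_n^-\|_{L^2(\ci_n;H)}\le\gamma .$$

Finally, starting from $\tau_0:=1$, we choose $\tau_n\in(0,\tau_{n-1}/2)$ inductively so small that
\begin{equation}\label{taun}
\tau_n\|\Lambda_n\|_{C^n(\overline Q)}\le2^{-n}\min\{\eta,\gamma\tau_{n-1}\}.
\end{equation}
We also require that $\rho_*+\tau_nZ_n$ take values in $[0,1]$ for $t\in\ci_n$, and that $\rho_*+sy_0$ and $\rho_*+sy_1$ do so for $0\le s\le\tau_n$ and $t\in[t_0-\delta,t_0+2\delta]$. This is possible because the added functions are bounded, are nonnegative in $B_3$, and vanish outside $B_3\cup\supp e$, while $\rho_*$ stays away from $0$ and $1$ on $\supp e$.

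By \eqref{taun}, $\Lambda:=\sum_n\tau_n\Lambda_n$ belongs to $C_c^\infty(Q)$ and $0\le\Lambda\le\eta$. Since $\Lambda\rho_*=0$, the pair $(\rho_*,\xi_*-\Lambda)$ is a solution with control $\bar u$. Thus $\cs(\bar u)=\rho_*$.

\step2 Fix $n$ and write $\tau:=\tau_n$. We compare $\cs(\bar u+\tau h)=\rho_*+\tau z^\tau$ with an explicit solution on each of three consecutive time intervals.

On $(0,s_n)$, the pair $(\rho_*+\tau\theta y_0,\xi_*)$ is a solution with control $u_*+\tau h+\tau f$, where
$$f=-\theta\Delta y_0+\tau^{-1}\bigl(F'(\rho_*+\tau\theta y_0)-F'(\rho_*)\bigr).$$
By \eqref{delta}, $\|f\|_{L^2(0,s_n;H)}\le C\gamma$. Only the $\Lambda_j$ with $j>n$ act before the time $s_n$, so \eqref{taun} gives $0\le\Lambda\le\gamma\tau$ there. Lemma~\ref{stab} yields
\begin{equation}\label{st1}
\|z^\tau(s_n)-y_0\|_*\le C\gamma .
\end{equation}

On $\ci_n$, consider the pair $(\rho_*+\tau Z_n,\ \xi_*-\tau\zeta_n^+)$. By Lemma~\ref{sign}, $\zeta_n^+$ is positive only in the ball enclosed by the shell, and there $\rho_*+\tau Z_n=0$. Hence the pair satisfies the inclusion. By \eqref{shell},
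$$N\pt Z_n-\Delta Z_n\simeq\zeta_n+M_n'\,N(\varsigma_3-e)+M_n\Delta e .$$
The pair is therefore a solution with control $u_*-\tau\zeta_n^-+\tau(f+g)$, where now
$$f=M_n\Delta e+\tau^{-1}\bigl(F'(\rho_*+\tau Z_n)-F'(\rho_*)\bigr),\qquad g=M_n'\,N(\varsigma_3-e).$$
From \eqref{shell} and \eqref{delta} we get $\|f\|_{L^2(\ci_n;H)}\le C(\gamma+\ell_n^{3/2}\ell_n^{-1/2})\le C\gamma$. Since $\int_{\ci_n}|M_n'|\le1$, \eqref{appr} gives $\|g\|_{L^1(\ci_n;V)}\le C\gamma$. Moreover, $\bar u+\tau h=u_*-\tau\Lambda_n$ on $\ci_n$. Lemma~\ref{stab}, \eqref{ends}, and \eqref{st1} thus imply that
\begin{equation}\label{st2}
\|z^\tau(s_n')-m_{\kappa_n}y_1\|_*\le C\gamma .
\end{equation}

On $(s_n',t_0+2\delta)$, the pair $(\rho_*+\tau m_{\kappa_n}y_1,\ \xi_*-\Lambda)$ satisfies the inclusion, because $\Lambda y_1=0$. By \eqref{delta}, its control differs from $\bar u=\bar u+\tau h$ by at most $C\gamma\tau$ in $L^2$. Lemma~\ref{stab} and \eqref{st2} give
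\begin{equation}\label{st3}
\|z^{\tau_n}(t)-m_{\kappa_n}y_1\|_*\le C\gamma\quad\mbox{for all $t\in[t_0+\delta,t_0+2\delta]$ and all $n$.}
\end{equation}

\step3 Fix, independently of $\gamma$, a nonnegative $\psi\in C_c^\infty(B_3)$ with $\psi=1$ on $B_1$. Then $\iO\psi y_1=c_d$. Let $\Psi(x,t):=\psi(x)\vartheta(t)$, where $\vartheta\in C_c^\infty(t_0+\delta,t_0+2\delta)$ is nonnegative with integral $1$. By \eqref{st3},
$$\Bigl|\int_Q\Psi z^{\tau_n}-c_d\,m_{\kappa_n}\Bigr|\le C\gamma\quad\mbox{for all }n.$$
We now fix $\gamma$ so that $2C\gamma<c_d(m_{2\kappa_0}-m_{\kappa_0})$. Then \eqref{osc} holds, and it persists if $h$ is replaced by a function in $C_c^\infty(Q)$ that is close enough to $h$ in $L^2(Q)$.
\end{proof}

The configuration required in Proposition~\ref{local} can be created at an arbitrarily small cost. This leads to our first main result.

\begin{theorem}\label{dense}
Suppose that {\bf (A1)} and {\bf (A2)} hold with $\eps=0$. Then the singular controls are dense in $L^2(Q)$. If, in addition, $F\in C^\infty[0,1]$ and $\rho_0\equiv m$, then there is a singular control $\bar u\in C^\infty(\overline Q)$ whose state belongs to $C^\infty(\overline Q)$ and is everywhere less than $1$.
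\end{theorem}

\begin{proof}
Let $u\in C_c^\infty(Q)$, and let $(\rho,\xi)$ be the associated solution. Pick $s\in(0,T)$ at which $\rho$ is differentiable as a map into $V'$. Applying Lemma~\ref{stab} to $\rho$ and its time translates, we find that $\rho\in W^{1,\infty}(s,T;V')\cap H^1(s,T;V)$. By \eqref{ell}, $\rho\in L^\infty(s,T;W)$. In particular, $\rho$ is continuous on $\overline\Omega\times[s,T]$.

Fix $t_0\in(s,T)$. As $\Omega$ is connected, $\rho(t_0)$ takes the value $m$ at some point of $\Omega$, which we take as the origin. In a neighborhood of $(0,t_0)$ we have $\eta\le\rho\le1-\eta$ with some $\eta>0$, and hence $\xi=0$. We choose three functions with values in $[0,1]$:
\begin{align*}
&\chi\in C_c^\infty(B_4)\ \mbox{ with }\{\chi=1\}=\overline B_3,\qquad\theta\in C_c^\infty(-2,2)\ \mbox{ with $\theta=1$ on }[-1,1],\\
&\tilde\chi\in C_c^\infty(\mathbb R^d\setminus\overline B_4)\ \mbox{ with $\tilde\chi\le\eta$ and }\textstyle\int\tilde\chi=\int\chi .
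\end{align*}
For small $r>0$, put $\chi_r:=\chi(\cdot/r)$, $\tilde\chi_r:=\tilde\chi(\cdot/r)$, $\theta_r(t):=\theta((t-t_0)/r^{7/2})$, and
$$v_r(t):=\frac{\iO\chi_r\rho(t)}{\iO\chi_r}\,\tilde\chi_r-\chi_r\rho(t),\qquad\rho_*:=\rho+\theta_rv_r .$$
Then $(\rho_*,\xi)$ is a solution with control $u_*:=u+\ce(\rho_*)-\ce(\rho)$. It satisfies the assumptions of Proposition~\ref{local} on the interval $|t-t_0|<r^{7/2}$.

The function $v_r(t)$ has zero mean, is bounded by $1$, and is supported in $B_{Cr}$. Thus
$$\Bigl|\iO v_r\varphi\Bigr|\le\int_{B_{Cr}}|\varphi-\varphi(0)|\le Cr^2\|\varphi\|_W\quad\mbox{for all }\varphi\in W,$$
where we use $W\subset L^\infty(\Omega)$ if $d\ge2$, and $W\subset C^1(\overline\Omega)$ if $d=1$. By duality, $\|Nv_r\|_H\le Cr^2$. Direct differentiation gives $\|\Delta v_r\|_H\le Cr^{-3/2}$ and $\|\pt v_r\|_H\le C\|\pt\rho\|_H$. Therefore
$$\|u_*-u\|_{L^2(Q)}\le C\bigl(r^{-7/4}r^2+r^{7/4}r^{-3/2}+\|\theta_r\pt\rho\|_{L^2(Q)}\bigr)\to0\quad\mbox{as }r\searrow0 .$$
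By Proposition~\ref{local}, $u$ is a limit of singular controls. This proves the density.

For the last assertion, start from $u=0$, $\rho\equiv m$, $\xi=0$. Then $\rho_*$, $u_*$, and $\Lambda$ are smooth, and $\rho_*\le m+m\eta<1$.
\end{proof}

\begin{remark}
In the smooth example, $\dn\bar u=\dn h=0$. Replacing $\mu$ by $\mu+u$ moves the control into the mass balance \eqref{ss1}, where it appears as $-\Delta u$. So differentiability also fails for smooth mass sources with zero mean. On the other hand, $\cs$ is Lipschitz continuous between separable Hilbert spaces, so the controls at which it is G\^ateaux differentiable are dense as well \cite{Mi}.
\end{remark}

\section{Differentiability in the viscous case}

In this section, $\eps>0$. We put $L:=\eps\pt-\Delta$ and $R:=(1-\eps\Delta)^{-1}$, with Neumann boundary conditions. The operator $R$ is selfadjoint and order preserving, maps $H$ continuously into $W$, and satisfies $R1=1$. By the strong maximum principle and Hopf's lemma, $\min_{\overline\Omega}Rb>0$ whenever $0\le b\in C_c^\infty(\Omega)$ and $b\not\equiv0$. Expansion in eigenfunctions shows that
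\begin{equation}\label{Rid}
(1-R)(\eps+N)v=\eps v\ \mbox{ if $v$ has zero mean},\qquad(1-R)(\eps^{-1}-\Delta)=-\Delta\ \mbox{ on }W.
\end{equation}

Let $\bar u\in L^\infty(Q)$, with associated solution $(\bar\rho,\bar\xi)$. We will see in Step~2 below that $\bar\rho\in C^0(\overline Q)$. We define the compact sets
$$A^i(t):=\{x\in\overline\Omega:\bar\rho(x,t)=i\},\quad i=0,1,\qquad A(t):=A^0(t)\cup A^1(t),$$
and consider two conditions on a time $t\in(0,T)$:

\medskip
{\bf (C1)}\quad $|A^0(t)|=0$ or $|A^1(t)|=0$.

\smallskip
{\bf (C2)}\quad $\displaystyle\operatorname*{ess\,liminf}_{s\nearrow t}\,\bigl|\{x\in A(t):\bar\xi(x,s)=0\}\bigr|=0$.

\begin{theorem}\label{pos}
Suppose that {\bf (A1)} and {\bf (A2)} hold with $\eps>0$. Let $\bar u\in L^\infty(Q)$, and assume that every $t\in(0,T)$ satisfies at least one of the conditions {\bf (C1)} and {\bf (C2)}. Then for every $h\in L^2(Q)$ there is a function $\cs'(\bar u;h)$ such that, whenever $\tau_n\searrow0$ and $h_n\to h$ in $L^2(Q)$,
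$$\frac{\cs(\bar u+\tau_nh_n)-\cs(\bar u)}{\tau_n}\to\cs'(\bar u;h)$$
strongly in $L^p(0,T;H)$ for all $p<\infty$, and weakly in $L^2(0,T;V)$.
\end{theorem}

\begin{remark}
Suppose that $\bar\xi\ne0$ a.e.\ in the pure phases. Then {\bf (C2)} holds at every $t$ at which $s\mapsto|A(s)|$ is continuous from the left. Indeed, $|A(s)\setminus A(t)|\to0$ as $s\to t$ by the continuity of $\bar\rho$, so that $|A(t)\setminus A(s)|\to0$ as $s\nearrow t$. The assumption on $\bar\xi$ is automatic if $\bar u\in L^2(0,T;H^2(\Omega))$ and $\Delta\bar u\ne0$ a.e. For a.e.\ on $\{\bar\rho=i,\ \bar\xi=0\}$ we have $\mu+\bar u=F'(i)$ and $\Delta\mu=\pt\bar\rho=0$, whence $\Delta\bar u=0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{pos}]
By Lemma~\ref{stab}, the quotients \eqref{dq} are bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$ and are uniformly Lipschitz continuous in $h$. It thus suffices to show that they converge in $L^2(Q)$ for every $h\in L^\infty(Q)$.

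\step1 We reduce the problem to the case $F(r)=r^2/(2\eps)$. Let $\cs_0$ be the solution operator for this potential, and suppose that the theorem holds for $\cs_0$. Extend $\Theta(r):=r/\eps-F'(r)$ to a function in $C^1(\mathbb R)$ with bounded derivative. The pair $(\bar\rho,\bar\xi)$ solves the special system with the bounded control $\bar v:=\bar u+\Theta(\bar\rho)$, and $z^\tau$ is a fixed point of
$$P_\tau(z):=\tau^{-1}\bigl[\cs_0\bigl(\bar u+\tau h+\Theta(\bar\rho+\tau z)\bigr)-\bar\rho\bigr],\qquad z\in L^2(Q).$$
By Lemma~\ref{stab}, $\|(P_\tau(z_1)-P_\tau(z_2))(t)\|_H^2\le C\int_0^t\|z_1-z_2\|_H^2$. For large $k$, all the $P_\tau$ are therefore contractions with constant $\frac12$ in the norm $\|e^{-kt}z\|_{L^2(Q)}$. They converge pointwise to $z\mapsto\cs_0'(\bar v;h+\Theta'(\bar\rho)z)$. Hence their fixed points converge.

From now on, $F(r)=r^2/(2\eps)$ and $h\in L^\infty(Q)$. For $0\le\tau\le1$, let $(\rho^\tau,\xi^\tau)$ be the solution for $\bar u+\tau h$. For $\tau>0$, put $\zeta^\tau:=-(\xi^\tau-\bar\xi)/\tau$, and define $w^\tau\in H^1(0,T;H)\cap L^2(0,T;W)$ by
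\begin{equation}\label{defw}
Lw^\tau=h+\zeta^\tau,\qquad w^\tau(0)=0 .
\end{equation}
Applying $1-R$ to \eqref{sol} and using \eqref{Rid} and the monotonicity of $\partial I_{[0,1]}$, we find
\begin{equation}\label{zw}
Lz^\tau=(1-R)(h+\zeta^\tau),\qquad z^\tau=(1-R)w^\tau,\qquad z^\tau\zeta^\tau\le0 .
\end{equation}

\step2 We show that the states are continuous and converge uniformly. Testing \eqref{sol} by $\pt\rho^\tau$ shows that $\rho^\tau$ is bounded in $H^1(0,T;H)$. Then $N\pt\rho^\tau$ is bounded in $L^2(0,T;W)$, and \eqref{sol} and \eqref{ell} imply that $L\rho^\tau+\xi^\tau$ is bounded in $L^2(0,T;L^\infty(\Omega))$. The same bound holds for $L\rho^\tau$, since this function vanishes a.e.\ where $\xi^\tau\ne0$.

For bounded times, the Neumann heat semigroup maps $L^\infty(\Omega)$ into $C^{1/2}(\overline\Omega)$ with norm at most $Ct^{-1/4}$. By Duhamel's formula, $\rho^\tau$ is bounded in $L^\infty(0,T;C^{1/2}(\overline\Omega))$. As $\rho^\tau\to\bar\rho$ in $C^0([0,T];H)$, all these functions are continuous on $\overline Q$ and the convergence is uniform. We record a consequence.

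\medskip
{\bf (L)}\quad If a compact set $D\subset\overline\Omega$ does not meet $A^i(t_0)$, then $\rho^\tau(x,t)\ne i$ for all $x\in D$, all $t$ near $t_0$, and all small $\tau\ge0$.

\medskip
For every $t_0\in[0,T]$, the function $\bar\rho(t_0)$ takes the value $m$ in $\Omega$. We can thus fix, depending on $t_0$,
\begin{equation}\label{bump}
b\in C_c^\infty(\Omega\setminus A(t_0))\quad\mbox{with}\quad0\le b\le1,\qquad\kappa:=\min_{\overline\Omega}Rb\in(0,1].
\end{equation}
By {\bf (L)}, $\zeta^\tau=0$ on $\supp b$ for $t$ near $t_0$ and small $\tau$.

\step3 We estimate $\zeta^\tau$ in $L^1$. With $\sign0:=0$, we claim that
$$\sign(z^\tau)\,Lz^\tau\le-|\zeta^\tau|+R|\zeta^\tau|+2\|h\|_{L^\infty(Q)}\quad\mbox{a.e.\ in }Q.$$
Where $z^\tau\ne0$, this follows directly from \eqref{zw}. On $\{z^\tau=0\}$ we have $Lz^\tau=0$ a.e., so $\zeta^\tau=R\zeta^\tau-(1-R)h$ there, and the right-hand side is nonnegative.

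Fix $t_0\in[0,T]$, and let $\psi\in C^1(\overline\Omega)$ satisfy $0\le\psi\le1-b$ and $\psi=1$ near $A(t_0)$. For times near $t_0$ and small $\tau$, $\zeta^\tau$ vanishes outside $\{\psi=1\}$, by {\bf (L)}. On this set, $\psi-R\psi\ge Rb\ge\kappa$. Hence
$$\iO\psi\bigl(|\zeta^\tau|-R|\zeta^\tau|\bigr)=\iO|\zeta^\tau|(\psi-R\psi)\ge\kappa\|\zeta^\tau\|_1 .$$
Approximating the sign by increasing Lipschitz functions, we also have
$$\int_s^t\!\!\iO\psi\sign(z^\tau)Lz^\tau\ge-\eps\iO\psi|z^\tau(s)|-\int_s^t\!\!\iO|\nabla\psi||\nabla z^\tau| .$$
Together, these inequalities give, for $s<t$ near $t_0$ and small $\tau$,
\begin{equation}\label{kato}
\kappa\int_s^t\bigl(1+\|\zeta^\tau\|_1\bigr)\le\eps\iO\psi|z^\tau(s)|+C_\psi(t-s)^{1/2}.
\end{equation}
Taking $\psi=1-b$ and covering $[0,T]$ by finitely many intervals, we see that $\zeta^\tau$ is bounded in $L^1(Q)$ for small $\tau$. Only such $\tau$ are considered below.

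If $\bar\xi\ne0$ and $\rho^\tau\ne\bar\rho$ at some point, then $\xi^\tau\bar\xi\le0$ there. Hence $|\bar\xi z^\tau|\le\tau|\zeta^\tau z^\tau|$, and \eqref{energy} yields
\begin{equation}\label{compl}
\|\bar\xi z^\tau\|_{L^1(Q)}\le C\tau .
\end{equation}

\step4 We derive bounds for $w^\tau$. By \eqref{defw} and Step~3, the mean value of $w^\tau(t)$ is bounded. Since $-\eps\Delta Rw^\tau=z^\tau$, it follows that $Rw^\tau$ is bounded in $L^\infty(0,T;W)$, say $|Rw^\tau|\le k_0$. Where $w^\tau>k_0$ we have $z^\tau>0$, and thus $\zeta^\tau\le0$. Testing \eqref{defw} by $(w^\tau-k_0-t\|h\|_{L^\infty(Q)}/\eps)^+$ shows that this function vanishes. A lower bound is obtained in the same way.

Therefore $w^\tau=z^\tau+Rw^\tau$ and $z^\tau$ are bounded in $L^\infty(Q)\cap L^2(0,T;V)$, and $\pt w^\tau$ is bounded in $L^1(0,T;W')$. By \cite[Sect.~8, Cor.~4]{Si}, the family $\{w^\tau\}$ is relatively compact in $L^2(Q)$.

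Moreover, $\eps\pt Rw^\tau=R(h+\zeta^\tau)-z^\tau/\eps$, and $R$ is a contraction in $L^1(\Omega)$. Ehrling's lemma for $W\subset C^0(\overline\Omega)\subset L^1(\Omega)$ thus gives, for every $\eta>0$,
\begin{equation}\label{time}
\|Rw^\tau(t)-Rw^\tau(s)\|_\infty\le\frac\eta2+C_\eta\int_s^t\bigl(1+\|\zeta^\tau\|_1\bigr),\qquad0\le s<t\le T.
\end{equation}

\step5 Let $w^{\sigma_n}\to w$ and $w^{\tau_n}\to\tilde w$ in $L^2(Q)$, where $\sigma_n,\tau_n\searrow0$. We will prove that $\omega:=w-\tilde w\le0$. By symmetry, this implies $w=\tilde w$. Then $w^\tau$ and $z^\tau$ converge, and the theorem follows.

Passing to subsequences, we may assume three things. First,
$$\tau_{n+1}<\sigma_n<\tau_n .$$
Second, the measures $(1+\|\zeta^{\sigma_n}\|_1)\,dt$ and $(1+\|\zeta^{\tau_n}\|_1)\,dt$ converge weakly-star on $[0,T]$; we denote the sum of their limits by $\pi$. Third, there is a set $\ct\subset[0,T]$ of full measure, containing $0$, such that $w^{\sigma_n}(s)\to w(s)$ and $w^{\tau_n}(s)\to\tilde w(s)$ in $H$ for $s\in\ct$. Here $w(0)=\tilde w(0)=0$. In view of \eqref{compl}, we may also assume that $(1-R)w(s)$ and $(1-R)\tilde w(s)$ vanish a.e.\ on $\{\bar\xi(s)\ne0\}$ for $s\in\ct$.

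We claim that
\begin{equation}\label{atoms}
\pi(\{t_0\})=0\quad\mbox{if $t_0=0$ or if $t_0$ satisfies {\bf (C2)}.}
\end{equation}
For $t_0=0$, use \eqref{kato} with $s=0$. Otherwise, passing to the limit in \eqref{kato} gives, for $s\in\ct$ and $t$ near $t_0$ with $s<t_0<t$,
$$\kappa\,\pi(\{t_0\})\le C\,|\supp\psi\setminus A(t_0)|+C\,|\{x\in A(t_0):\bar\xi(x,s)=0\}|+2C_\psi(t-s)^{1/2},$$
with $C$ independent of $\psi$. The first term is made small by the choice of $\psi$, and the others then by the choice of $s$ and $t$. This proves \eqref{atoms}.

We now approximate $\omega$ in two ways, by
$$\omega_n^0:=w^{\sigma_n}-w^{\tau_n}\qquad\mbox{and}\qquad\omega_n^1:=w^{\sigma_n}-w^{\tau_{n+1}}.$$
Let $i\in\{0,1\}$, and let $D\subset\overline\Omega\setminus A^{1-i}(t_0)$ be compact. We claim that, for $x\in D$, $t$ near $t_0$, and large $n$,
\begin{equation}\label{key}
L\omega_n^i\le0\quad\mbox{a.e.\ on }\{\omega_n^i>R\omega_n^i\}.
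\end{equation}
Write $\omega_n^i=w^\sigma-w^\tau$. By \eqref{defw} and \eqref{zw}, we must show that $z^\sigma>z^\tau$ implies $\zeta^\sigma\le\zeta^\tau$.

If $i=0$, then $\theta:=\sigma/\tau<1$, and $z^\sigma>z^\tau$ means that $\rho^\sigma>(1-\theta)\bar\rho+\theta\rho^\tau\ge0$. By {\bf (L)}, $\bar\rho<1$ and $\rho^\tau<1$. Hence $\xi^\sigma\ge0\ge(1-\theta)\bar\xi+\theta\xi^\tau$, which gives $\zeta^\sigma\le\zeta^\tau$.

If $i=1$, then $\theta:=\tau/\sigma<1$, and $z^\sigma>z^\tau$ means that $\rho^\tau<(1-\theta)\bar\rho+\theta\rho^\sigma\le1$. By {\bf (L)}, $\bar\rho>0$ and $\rho^\sigma>0$. Hence $\xi^\tau\le0\le(1-\theta)\bar\xi+\theta\xi^\sigma$, which again gives $\zeta^\sigma\le\zeta^\tau$.

We will also use the following estimate. Let $\psi\in C^1(\overline\Omega)$, $k\in\mathbb R$, and $v:=(\omega_n^i-k)^+$. If $\psi^2v\,L\omega_n^i\le0$ a.e.\ in $\Omega\times(s,t)$, then integration by parts gives
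\begin{equation}\label{cacc}
\max_{[s,t]}\|\psi v\|_H^2\le\|\psi v(s)\|_H^2+\frac2\eps\int_s^t\!\!\iO|\nabla\psi|^2v^2 .
\end{equation}

\step6 We prove the following maximum principle, for $t_1\in(0,T]$ and $k>0$:
\begin{equation}\label{mp}
\operatorname*{ess\,sup}_{Q_{t_1}}R\omega<k\quad\Longrightarrow\quad\omega\le k\ \mbox{ a.e.\ in }Q_{t_1}.
\end{equation}
Choose $\eta>0$ with $R\omega\le k-3\eta$ a.e.\ in $Q_{t_1}$, and put $E(t):=\|(\omega(t)-k)^+\|_H^2$ for $t\in\ct$. Call $t_0\in[0,t_1)$ \emph{exceptional} if $C_\eta\pi(\{t_0\})\ge\eta$. There are finitely many exceptional times. By \eqref{atoms} and the hypothesis of the theorem, they are positive and satisfy {\bf (C1)}.

Suppose first that $t_0$ is not exceptional. Take a compact interval $\ci\subset[0,t_1)$ that is a neighborhood of $t_0$ in $[0,T]$ and satisfies $C_\eta\pi(\ci)<\eta$. At some $s\in\ci\cap\ct$ we have $R\omega(s)\le k-3\eta$, and $R\omega_n^i(s)\to R\omega(s)$ uniformly. By \eqref{time}, $R\omega_n^i\le k$ on $\Omega\times\ci$ for $i=0,1$ and large $n$.

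Choose nonnegative $\psi^0,\psi^1\in C^1(\overline\Omega)$ with $\psi^0+\psi^1=1$ such that $\psi^i$ vanishes near $A^{1-i}(t_0)$. After shrinking $\ci$, \eqref{key} gives $\psi^i(\omega_n^i-k)^+L\omega_n^i\le0$ in $\Omega\times\ci$. Thus, for $s<t$ in $\ci\cap\ct$,
$$\frac\eps2\Bigl[\iO\psi^i\,|(\omega_n^i-k)^+|^2\Bigr]_s^t+\int_s^t\!\!\iO(\omega_n^i-k)^+\,\nabla\psi^i\cdot\nabla\omega_n^i\le0 .$$
Both sequences $\omega_n^i$ converge to $\omega$, strongly in $L^2(Q)$ and weakly in $L^2(0,T;V)$. We pass to the limit and add the two inequalities. The gradient terms cancel, and we obtain $E(t)\le E(s)$. So $E$ is nonincreasing on every subinterval of $[0,t_1)$ without exceptional times.

Since $E(0)=0$, it remains to cross an exceptional time $t_0$. Suppose that $E=0$ on $\ct\cap[0,t_0)$. By {\bf (C1)}, $|A^{1-i}(t_0)|=0$ for some $i$, and we write $\omega_n:=\omega_n^i$. Given $\gamma>0$, choose $\psi\in C^1(\overline\Omega)$ with values in $[0,1]$ that vanishes near $A^{1-i}(t_0)$ and satisfies $\|1-\psi\|_H\le\gamma$. For $s<t_0<t$ in $\ct$, put
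$$k_n:=\max\Bigl\{k,\ \max_{\overline\Omega\times[s,t]}R\omega_n\Bigr\}.$$
Let $t-s$ be small and $n$ large. By \eqref{key}, estimate \eqref{cacc} applies with the weight $\psi$ and the level $k_n$. It also applies with the weight $b$ from \eqref{bump} and the level $k$, since $L\omega_n=0$ on $\supp b$. As $\omega_n$ is uniformly bounded and $E(s)=0$, we obtain
\begin{equation}\label{err}
\max_{[s,t]}\Bigl(\|(\omega_n-k_n)^+\|_H+\|b\,(\omega_n-k)^+\|_H\Bigr)\le C\gamma,
\end{equation}
with $C$ independent of $\gamma$. Writing $\omega_n=(1-b)\omega_n+b\,\omega_n$, we see that
$$\omega_n\le k_n-(k_n-k)\,b+(\omega_n-k_n)^++b\,(\omega_n-k)^+ .$$
Applying $R$ gives $R\omega_n\le k_n-\kappa(k_n-k)+C\gamma$ on $\overline\Omega\times[s,t]$. By the definition of $k_n$, this forces $k_n-k\le C\gamma/\kappa$. Now \eqref{err} yields $E(t)\le C\gamma^2$ for all $t\in\ct$ slightly larger than $t_0$. Since $\gamma$ is arbitrary and $E$ is nonincreasing to the right of $t_0$, $E$ vanishes up to the next exceptional time, or up to $t_1$ if there is none. Induction proves \eqref{mp}.

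\step7 Let $t_0\ge0$ be the largest time such that $\omega\le0$ a.e.\ in $Q_{t_0}$, and suppose that $t_0<T$. For small $\delta>0$, let $M>0$ be the essential supremum of $\omega$ over $Q_{t_0+\delta}$. We apply \eqref{cacc} with the weight $b$ from \eqref{bump} and the level $0$, starting from a time $s\in\ct$ near $t_0$ with $s\le t_0$ and $\omega(s)\le0$. In the limit we find
$$\|b\,\omega^+(t)\|_H\le CM\delta^{1/2}\quad\mbox{for a.e.\ }t<t_0+\delta,$$
with $C$ independent of $\delta$. Since $\omega\le M(1-b)+b\,\omega^+$, it follows that $R\omega\le M(1-\kappa+C\delta^{1/2})$ a.e.\ in $Q_{t_0+\delta}$. For small $\delta$, \eqref{mp} therefore applies with $k=M(1-\kappa/2)$. This contradicts the definition of $M$. Hence $t_0=T$, and the proof is complete.
\end{proof}

The hypothesis of Theorem~\ref{pos} cannot be relaxed by allowing one exception.

\begin{theorem}\label{sharp}
Let $\eps>0$, $\rho_0\equiv m$, and $t_0\in(0,T)$. There is a function $\bar\rho\in C^\infty(\overline Q)$ with $0<\bar\rho<1$ for $t\ne t_0$ such that $\bar u:=\ce(\bar\rho)$ is a singular control and $\cs(\bar u)=\bar\rho$. In particular, {\bf (C1)} holds for all $t\ne t_0$, and $\bar u$ is smooth if $F$ is.
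\end{theorem}

\begin{proof}
We let the state reach both obstacles at the time $t_0$, at relative speeds that oscillate.

\step1 Choose disjoint closed balls $D_0,D_1,D_2\subset\Omega$ and a function $\rho_*$ with values in $[0,1]$ and mean $m$, such that $\rho_*-m\in C_c^\infty(\Omega)$ and $\{\rho_*=i\}=D_i$ for $i=0,1$. Let $\chi_0,\chi_1\in C_c^\infty(\Omega\setminus D_2)$ have values in $[0,1]$ and disjoint supports, with $\chi_i=1$ near $D_i$. Let $b$ and $e$ be smooth nonnegative functions with integral $1$, supported in $D_1$ and $D_2$, respectively.

Let $\gamma>0$ be small. The constants $C$, $c_0$, $c_1$ below do not depend on it. Choose a smooth $a$ with $1_{D_0}\le a\le\chi_0$ and $\|a-1_{D_0}\|_H\le\gamma$, and put $v:=(1-R)a$. Then $v$ has zero mean, $|v|\le1$, and
\begin{equation}\label{v}
(\eps+N)v\simeq\eps a,\qquad v=R(1-a)>0\ \mbox{ on }D_0,\qquad v\le-R1_{D_0}\le-c_0<0\ \mbox{ on }D_1.
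\end{equation}
We split $v=v_0+v_1$, where $v_0:=\chi_0v-e\iO\chi_0v$. Both parts have zero mean, $v_i=v$ near $D_i$, and $v_i=0$ near $D_{1-i}$. Hence, with some $c_\gamma>0$,
\begin{equation}\label{range}
c_\gamma P_0\le\rho_*+P_0v_0+P_1v_1\le1-c_\gamma P_1\quad\mbox{for all small }P_0,P_1\ge0.
\end{equation}

With $s:=1/|t-t_0|$, put
$$p_0(t):=\exp(-s),\qquad p_1(t):=\exp\bigl(-s(1+\tfrac12\sin\ln s)\bigr),\qquad p_0(t_0):=p_1(t_0):=0 .$$
These functions are smooth and decrease for $t<t_0$. As $t\nearrow t_0$, the ratio $p_0/p_1$ accumulates at both $0$ and $\infty$. Let $\chi\in C_c^\infty(0,T)$ have values in $[0,1]$, equal $1$ near $t_0$, and be supported so close to $t_0$ that \eqref{range} applies for $0\le P_i\le p_i(t)$. We define
$$\bar\rho:=m+\chi\,(\rho_*-m+p_0v_0+p_1v_1).$$
Then $(\bar\rho,0)$ is the solution with control $\bar u$, and $\{\bar\rho=i\}=D_i\times\{t_0\}$.

Choose $\delta\in(0,\gamma)$ with $\chi=1$ on $[t_0-2\delta,t_0+\delta]$ and $\delta^{1/2}\|v\|_W\le\gamma$. Let $\theta$ be smooth and nondecreasing, with $\theta=0$ for $t\le t_0-2\delta$ and $\theta=1$ for $t\ge t_0-\delta$. We put $h:=-\eps\theta'a$.

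\step2 Take $t_n\nearrow t_0$ with $p_0(t_n)/p_1(t_n)\to0$, and let $\tau:=p_1(t_n)$ with $n$ large. Put $\vartheta:=\min\{\tau,p_0,p_1\}$ for $t\le t_0$ and $\vartheta:=0$ for $t\ge t_0$, and consider the pair
$$\rho:=\bar\rho-\theta\vartheta v,\qquad\xi:=\eps\vartheta'\,1_{D_0\times(0,t_n)}\le0 .$$
By \eqref{range}, $0\le\rho\le1$. If $t<t_n$ and $\vartheta'(t)\ne0$, then $\vartheta=p_0$ and $\theta=1$, so that $\rho=0$ on $D_0$. Hence the pair satisfies the inclusion. By \eqref{v} and the identity $(\theta\vartheta)'=\tau\theta'+\vartheta'$, it is a solution with control
$$\bar u+\tau h-\eps\vartheta'\,\bigl(a-1_{D_0\times(0,t_n)}\bigr)+f,\qquad\|f\|_{L^2(Q)}\le C\gamma\tau .$$
The third term has norm at most $C(\gamma\tau+p_0(t_n))$ in $L^1(0,T;H)$. As $\rho=\bar\rho$ for $t\ge t_0$, Lemma~\ref{stab} gives, for large $n$,
\begin{equation}\label{first}
\|z^\tau(t)\|_*\le C\gamma\quad\mbox{for all }t\ge t_0 .
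\end{equation}

\step3 Now take $t_n\nearrow t_0$ with $p_1(t_n)/p_0(t_n)\to0$, and let $\tau:=(p_0(t_n)p_1(t_n))^{1/2}$. Write $z:=z^\tau$ and $\zeta:=-\xi^\tau/\tau$, where $\xi^\tau$ belongs to the control $\bar u+\tau h$. Both functions vanish for $t<t_0-2\delta$. Since $\|h\|_{L^1(0,T;H)}\le C$, Lemma~\ref{stab} and \eqref{energy} give $\|z\|_{L^\infty(0,T;H)}\le C$ and
$$\int_Q\bigl(\zeta^+\bar\rho+\zeta^-(1-\bar\rho)\bigr)=-\tau\int_Q\zeta z\le C\tau .$$
Hence, as $n\to\infty$, $\zeta^+$ tends to zero in $L^1$ outside any neighborhood of $D_0$, and $\zeta^-$ does so outside any neighborhood of $D_1$. Moreover, \eqref{range} yields $\|\zeta^+\|_{L^1(Q_{t_n})}\le C\tau/(c_\gamma p_0(t_n))\to0$.

For $\varphi\in W$ with zero mean and $t\le t_0+\delta$, the equation for $z$ implies
\begin{equation}\label{tested}
\Bigl|(z(t),\varphi)_*-\int_{Q_t}(h+\zeta)\varphi\Bigr|\le C\delta\|\varphi\|_W\le C\gamma\|\varphi\|_W .
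\end{equation}
We first take $\varphi=(1-R)b$ and $t=t_n$. Since $z\le(1-\bar\rho)/\tau$, we infer from \eqref{Rid} and \eqref{v} that
$$(z(t_n),\varphi)_*=\eps\iO z(t_n)\,b\le\eps\,\frac{p_1(t_n)}\tau\to0,\qquad\int_{Q_{t_n}}h\varphi=-\eps\iO vb\ge\eps c_0 .$$
Thus $\|\zeta^-\|_{L^1(Q_{t_n})}\ge c_1-C\gamma$ for large $n$, with some $c_1>0$.

Next, we take $\varphi=\psi:=\chi_1-e\iO\chi_1$. This function equals $1$ near $D_1$ and $0$ near $D_0$, and $h\psi=0$. So \eqref{tested} gives, for large $n$,
$$(z(t),\psi)_*\le-c_1+C\gamma\quad\mbox{for all }t\in[t_0,t_0+\delta].$$
For small $\gamma$, this and \eqref{first} prove \eqref{osc} with $\Psi=1_{(t_0,t_0+\delta)}(\eps+N)\psi\in L^2(Q)$.
\end{proof}

\section{Consequences for the optimality system}

We return to problem $({\bf P})$, with $\rho=\cs(u)$ in \eqref{cost}.

\begin{corollary}\label{cor}
{\rm(i)} Let $\eps>0$, and let $\bar u$ be a local minimizer of $({\bf P})$ that satisfies the assumptions of Theorem~\ref{pos}. Then $J$ is Hadamard directionally differentiable at $\bar u$, and
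$$\int_Q(\cs(\bar u)-\rho_Q)\,\cs'(\bar u;u-\bar u)+\nu\int_Q(\bar u-u_Q)(u-\bar u)\ge0\quad\mbox{for all }u\in\uad .$$
{\rm(ii)} Let $\eps=0$ and $\uad=L^2(Q)$. For every $\bar u$ in a dense subset of $L^2(Q)$, there are targets $\rho_Q,u_Q$ such that $\bar u$ is the unique global minimizer of $({\bf P})$ and $J$ is not directionally differentiable at $\bar u$.
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{pos} and the chain rule. For (ii), take $\bar u$, $h$, $\Psi$ as in Proposition~\ref{local}. These controls are dense by the proof of Theorem~\ref{dense}. With $u_Q:=\bar u$ and $\rho_Q:=\cs(\bar u)-\Psi$, we have
$$J(u)-J(\bar u)=\int_Q\Psi\,(\cs(u)-\cs(\bar u))+\frac12\|\cs(u)-\cs(\bar u)\|_{L^2(Q)}^2+\frac\nu2\|u-\bar u\|_{L^2(Q)}^2 .$$
The integral is nonnegative, since $\Psi\ge0$ and $\Psi\cs(\bar u)=0$. So $\bar u$ is the unique minimizer. Moreover, $(J(\bar u+\tau h)-J(\bar u))/\tau=\int_Q\Psi z^\tau+O(\tau)$ has no limit.
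\end{proof}

Part (ii) shows that optimality conditions for $\eps=0$ cannot in general be based on a directional derivative. Without control constraints, sign and complementarity conditions of the strong stationarity type of \cite{MP,Ch} nevertheless hold. They follow from the familiar device of varying the state and reading off the control. Let $\mathcal Y$ be the space of all $\varphi\in H^1(0,T;H)\cap L^2(0,T;W)$ with $\varphi(0)=0$ and zero mean at all times.

\begin{proposition}\label{strong}
Let $\eps\ge0$, $\uad=L^2(Q)$, and $u_Q\in L^2(0,T;V)$, and let $\bar u$ be a local minimizer of $({\bf P})$. Then $\bar u\in L^2(0,T;V)$. If $(\bar\rho,\bar\xi)$ is the associated solution, then there is a unique pair $(q,\lambda)\in L^2(0,T;V)\times\mathcal Y'$ such that $q+\nu(\bar u-u_Q)=0$ and
\begin{equation}\label{adj}
\int_Qq\,\bigl((\eps+N)\pt\varphi-\Delta\varphi+F''(\bar\rho)\varphi\bigr)+\langle\lambda,\varphi\rangle=\int_Q(\bar\rho-\rho_Q)\varphi\quad\mbox{for all }\varphi\in\mathcal Y.
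\end{equation}
It satisfies
\begin{gather}
q\,\bar\xi=0\ \mbox{ a.e.\ in }Q,\qquad q\ge0\ \mbox{ a.e.\ on }\{\bar\rho=0\},\qquad q\le0\ \mbox{ a.e.\ on }\{\bar\rho=1\},\label{sq}\\
\langle\lambda,\varphi\rangle\ge0\quad\mbox{for all $\varphi\in\mathcal Y$ with $0\le\bar\rho+\varphi\le1$ and $\bar\xi\varphi=0$.}\label{sl}
\end{gather}
\end{proposition}

\begin{proof}
Put $q:=-\nu(\bar u-u_Q)$. Minimality and Lemma~\ref{stab} give $\int_Qqh\le C\|h\|_{L^2(0,T;V')}$ for all $h\in L^2(Q)$. Hence $q$ and $\bar u$ belong to $L^2(0,T;V)$, and Theorem~\ref{ex} applies. Equation \eqref{adj} then defines $\lambda$.

If $h\in L^2(Q)$ and $\bar\xi+\tau h\in\partial I_{[0,1]}(\bar\rho)$ for small $\tau>0$, then $\cs(\bar u+\tau h)=\bar\rho$, and so $\int_Qqh\le0$. We obtain \eqref{sq} by taking $h=\pm\bar\xi1_E$ for arbitrary measurable $E$, $h=-1_E$ for $E\subset\{\bar\rho=0\}$, and $h=1_E$ for $E\subset\{\bar\rho=1\}$.

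If $\varphi$ is as in \eqref{sl} and $0<\tau<1$, then $(\bar\rho+\tau\varphi,\bar\xi)$ is the solution with control $\bar u+\ce(\bar\rho+\tau\varphi)-\ce(\bar\rho)$. Along this curve, the right derivative of $J$ at $\tau=0$ equals $\langle\lambda,\varphi\rangle$, and it is nonnegative.
\end{proof}

In particular, $\langle\lambda,\varphi\rangle=0$ whenever $|\varphi|\le C\bar\rho(1-\bar\rho)$. For the present system and without control constraints, this is the concentration of $\lambda$ on the pure phases that was sought in \cite{CGS}.

\begin{remark}
Two questions remain open. Theorem~\ref{pos} gives the existence of $\cs'(\bar u;h)$, but we have not characterized it as the unique solution to a linearized variational inequality. For $\eps=0$, Theorem~\ref{dense} shows that {\bf (C1)} is not sufficient for differentiability, and we do not know a sufficient condition of comparable generality.
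\end{remark}

\end{document}
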